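\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A short determination of Fleck quotients modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07, 11B68, 11B73}

\begin{abstract}
For a prime $p$ and integers $n\geqslant1$ and $r$, Sun and Wan found the
residue modulo $p$ of the Fleck quotient
\[
F_p(n,r)=(-p)^{-\lfloor(n-1)/(p-1)\rfloor}
\sum_{k\equiv r\,(\mathrm{mod}\ p)}\binom nk(-1)^k
\]
in two forms, one by Gauss sums and the other by a separate induction.
We obtain both forms, for every $p$, $n$ and $r$, by substituting $t=e^x$
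in the polynomial $(1+t+\cdots+t^{p-1}-(1-t)^{p-1})/p$. The proof needs only
the binomial theorem and the theorems of Fermat and Wilson, and it gives the
integrality of $F_p(n,r)$ along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a prime $p$. For $n\in\N=\{0,1,2,\ldots\}$ and $r\in\Z$, put
\[
C_p(n,r)=\sum_{k\equiv r\,(\mathrm{mod}\ p)}\binom nk(-1)^k.
\]
A theorem of A.~Fleck from 1913 (cf.\ \cite[p.~274]{D}) says that the
\emph{Fleck quotient}
\begin{equation}\label{def}
F_p(n,r)=
\begin{cases}
(-p)^{-\lfloor(n-1)/(p-1)\rfloor}C_p(n,r)&\text{if }n>0,\\
1-pC_p(0,r)&\text{if }n=0
\end{cases}
\end{equation}
is an integer. This divisibility was carried over to prime power moduli by
C.~S.~Weisman \cite{We}, to sums with polynomial weights by D.~Wan \cite{W},
and recently to Lubin--Tate formal groups by Y.~Matsuno \cite{M}. The residue
of $F_p(n,r)$ modulo $p$ was found by Z.-W.~Sun and D.~Wan \cite{SW}, and our
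purpose is to give a simpler proof of their result.

We write $\{a\}_m\in\{0,\ldots,m-1\}$ for the remainder of $a$ on division by
$m$, and we agree that $0^0=1$. For every $a\in\Z$ we set
$q_p(a)=(a^{p-1}-1)/p$, so that $aq_p(a)\in\Z$. A rational number is
\emph{$p$-integral} if its denominator is prime to $p$, and congruences modulo
$p$ are taken in the ring of such numbers.

Here is the main theorem of \cite{SW}.

\begin{theorem}[Sun and Wan]\label{T1}
Given $n\in\N$ and $r\in\Z$, put $n_0=\{n\}_p$ and $n_1=\{n_0-n\}_{p-1}$.
For $n_0\leqslant n_1$ we have
\begin{equation}\label{A}
F_p(n,r)\equiv\frac{(-1)^{n_1}}{n_1!}
\sum_{k=0}^{n_0}\binom{n_0}k(-1)^k(k-r)^{n_1}\pmod p;
\end{equation}
for $n_0>n_1=0$ we have
\begin{equation}\label{B}
F_p(n,r)\equiv(-1)^{\{r\}_p}\binom{n_0}{\{r\}_p}\pmod p;
\end{equation}
and for $n_0>n_1>0$ we have
\begin{equation}\label{C}
F_p(n,r)\equiv\frac{(-1)^{n_1-1}}{(n_1-1)!}
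\sum_{k=0}^{n_0}\binom{n_0}k(-1)^k(k-r)^{n_1}q_p(k-r)\pmod p.
\end{equation}
\end{theorem}

The original proof \cite[Section~2]{SW} works with a primitive $p$-th root of
unity $\zeta_p$. It combines an expansion of Stickelberger type for the sums
$\sum_{a=1}^{p-1}a^n\zeta_p^a$ with a congruence for $C_p(n,r)$ modulo a power
of $1-\zeta_p$. In later work on finer congruences, Sun \cite{S} replaced
$1-\zeta_p$ by a truncated logarithm of $\zeta_p$. That method avoids
Stickelberger's congruence, but it still computes in a cyclotomic ring.

Sun and Wan also gave a second description of the residue. Let $[x^l]g(x)$
stand for the coefficient of $x^l$ in a power series $g(x)$, and for
$l,m\in\N$ set
\[
\bar S(l,m)=[x^l](e^x-1)^m,\qquad
B_l^{(m)}(y)=l!\,[x^l]\Big(\frac x{e^x-1}\Big)^me^{yx}.
\]
Thus $l!\,\bar S(l,m)/m!$ is a Stirling number of the second kind, and
$B_l^{(m)}(y)$ is a Bernoulli polynomial of order $m$.

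\begin{theorem}[Sun and Wan]\label{T2}
Given $n\in\N$ and $m,r\in\Z$ with $m\equiv n\pmod p$, put
$n^*=\{-n\}_{p-1}$. For $m\geqslant0$ we have
\begin{equation}\label{St}
\begin{aligned}
(-1)^nF_p(n,r)&\equiv\sum_{k=0}^{n^*}\bar S(m+n^*-k,m)\frac{(-r)^k}{k!}\\
&=\sum_{k=0}^{n^*}\bar S(m+n^*,m+k)\binom{-r}k\\
&=\sum_{k=0}^m\binom mk(-1)^{m-k}\frac{(k-r)^{m+n^*}}{(m+n^*)!}\pmod p,
\end{aligned}
\end{equation}
and for $m\leqslant0$ we have
\begin{equation}\label{Be}
F_p(n,r)\equiv\frac{(-1)^{n^*}}{n^*!}B_{n^*}^{(-m)}(-r)
\equiv-(p-1-n^*)!\,B_{n^*}^{(-m)}(-r)\pmod p.
\end{equation}
\end{theorem}

This is proved in \cite[Section~3]{SW} independently of Theorem~\ref{T1}.
There the values of $\binom{p-1}j$ modulo $p^2$ lead to a recurrence for
$F_p(n,r)$ modulo $p$ in the form of a double sum, and the formula is verified
by induction on $n$ with the help of power sums.

Our proof rests on two observations. The first is that the integer polynomial
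responsible for Fleck's divisibility becomes $x/(e^x-1)$, modulo $p$ and
$x^{p-1}$, when its variable is replaced by $e^x$ (Lemma~\ref{L1}). This
follows from an exact identity, and it lets us compute $F_p(n,r)$ modulo $p$
directly, with no recurrence and no congruence modulo $p^2$. The second is that
the three cases of Theorem~\ref{T1} are the single congruence
\begin{equation}\label{one}
F_p(n,r)\equiv\frac{(-1)^{n_1}}{N!}
\sum_{k=0}^{n_0}\binom{n_0}k(-1)^k(k-r)^N\pmod p,
\qquad N=n_0+n^*,
\end{equation}
which is the last line of \eqref{St} for $m=n_0$. The Fermat quotients in
\eqref{C} appear when a factor $p$ in $N!$ is cancelled against the sum. So
roots of unity and Gauss sums are not needed at all.

The other ingredients are known. The factorization that gives Fleck's
divisibility in Lemma~\ref{L2} is essentially the one in
\cite[Section~3]{W}, where only the integrality of the polynomial is used.
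From \cite[Section~3]{SW}, the closest earlier argument, we take the statement
of Lemma~\ref{L2}, the reduction of the exponent modulo $p$, and the use of the
theorems of Fermat and Wilson, which there settles the initial cases
$0<n<p$. The substitution $t=e^x$ has a cyclotomic counterpart in
\cite[Lemma~2.1]{S}. No result of these papers is assumed below.

Section~2 contains the whole proof of Theorem~\ref{T1}. In Section~3 we read
off Theorem~\ref{T2} from the same computation.

\section{Proof of Theorem 1.1}

Put
\[
\Phi(t)=1+t+\cdots+t^{p-1},\qquad
u(t)=\frac{\Phi(t)-(1-t)^{p-1}}p,\qquad
E(x)=\frac{e^x-1}x.
\]
Then $u(t)\in\Z[t]$, because $(1-t)^p=1-t^p=(1-t)\Phi(t)$ in $\F_p[t]$.

The series in $\Q[[x]]$ whose coefficients of $1,x,\ldots,x^{p-2}$ are
$p$-integral form a ring, and reducing these coefficients modulo $p$ is a
homomorphism from this ring to $\F_p[x]/(x^{p-1})$. We write $g\sim h$ when $g$
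and $h$ have the same image. The ring contains $e^{ax}$ for $a\in\Z$ and
$E(x)=\sum_{k\geqslant0}x^k/(k+1)!$, and it contains $E(x)^{-1}$ since
$E(0)=1$.

\begin{lemma}\label{L1}
We have $u(e^x)\sim E(x)^{-1}$ and $E(x)^p\sim1$.
\end{lemma}

\begin{proof}
As $\Phi(e^x)=pE(px)/E(x)$ and $1-e^x=-xE(x)$, the definition of $u$ gives
\[
E(x)u(e^x)=E(px)-\frac{(-x)^{p-1}}pE(x)^p.
\]
The last term has no monomial of degree below $p-1$, and $E(px)\sim1$. This
proves the first assertion. The image of $E(x)$ in $\F_p[x]/(x^{p-1})$ has the
form $1+xg$, and $(1+xg)^p=1+x^pg^p=1$ in that ring. This proves the second.
\end{proof}

In handling signs we shall use that $(-1)^{p-1}\equiv1\pmod p$ for every
prime $p$, including $p=2$.

\begin{lemma}\label{L2}
Let $n\in\N$ and $m,r\in\Z$ with $m\equiv n\pmod p$, and put
$n^*=\{-n\}_{p-1}$. Then $F_p(n,r)\in\Z$ and
\begin{equation}\label{key}
(-1)^nF_p(n,r)\equiv[x^{n^*}]E(x)^me^{-rx}\pmod p.
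\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ both sides are integers congruent to $1$. For $n>0$, write
$n=(p-1)d+s$ with $1\leqslant s\leqslant p-1$, so that
$d=\lfloor(n-1)/(p-1)\rfloor$ and $n^*=p-1-s$. Set
\[
f(t)=(1-t)^su(t)^d=\sum_ka_kt^k\in\Z[t].
\]
Since $s\geqslant1$ and $(1-t)\Phi(t)=1-t^p$, we have
\[
(1-t)^n=(1-t)^s\big(\Phi(t)-pu(t)\big)^d\equiv(-p)^df(t)\pmod{1-t^p}.
\]
In any multiple of $1-t^p$, the coefficients of the $t^k$ with
$k\equiv r\pmod p$ add up to zero. Hence
\[
F_p(n,r)=\sum_{k\equiv r\,(\mathrm{mod}\ p)}a_k\in\Z.
\]
Now $\sum_ka_k=f(1)=0$, so the theorems of Fermat and Wilson give
\[
F_p(n,r)\equiv\sum_ka_k\big(1-(k-r)^{p-1}\big)
\equiv\sum_ka_k\frac{(k-r)^{p-1}}{(p-1)!}\pmod p.
\]
The last sum equals
\[
[x^{p-1}]f(e^x)e^{-rx}=(-1)^s[x^{n^*}]E(x)^su(e^x)^de^{-rx}.
\]
As $s-d=n-pd\equiv m\pmod p$, Lemma~\ref{L1} shows that
\[
E(x)^su(e^x)^d\sim E(x)^{s-d}\sim E(x)^m.
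\]
This yields \eqref{key}, because $n^*\leqslant p-2$ and
$(-1)^s\equiv(-1)^n\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Take $m=n_0$ in Lemma~\ref{L2}, and let $N=n_0+n^*$. The right-hand side of
\eqref{key} is then
\[
[x^N](e^x-1)^{n_0}e^{-rx}
=\frac{(-1)^{n_0}}{N!}\sum_{k=0}^{n_0}\binom{n_0}k(-1)^k(k-r)^N.
\]
Since $n_0-n\equiv n_1\pmod{p-1}$, we obtain \eqref{one}. Moreover, $N$ is the
least integer $\geqslant n_0$ that is congruent to $n_1$ modulo $p-1$.

If $n_0\leqslant n_1$, then $N=n_1$, and \eqref{one} is \eqref{A}.

If $n_0>n_1$, then $N=n_1+p-1$, so that
\[
(k-r)^N=(k-r)^{n_1}+(k-r)^{n_1}\,pq_p(k-r).
\]
The first term contributes nothing to \eqref{one}, because the $n_0$-th
difference of a polynomial of degree $n_1<n_0$ vanishes. Therefore
\begin{equation}\label{two}
F_p(n,r)\equiv\frac{(-1)^{n_1}}{N!}
\sum_{k=0}^{n_0}\binom{n_0}k(-1)^k(k-r)^{n_1}\,pq_p(k-r)\pmod p.
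\end{equation}
When $n_1=0$, the number $pq_p(k-r)/N!=((k-r)^{p-1}-1)/(p-1)!$ is congruent to
$1$ for $k=\{r\}_p$ and to $0$ for all other $k\in\{0,\ldots,p-1\}$. So
\eqref{two} becomes \eqref{B}. When $n_1>0$, each $(k-r)^{n_1}q_p(k-r)$ is an
integer, and
\[
\frac{N!}p=(p-1)!\prod_{0<j<n_1}(p+j)\equiv-(n_1-1)!\not\equiv0\pmod p.
\]
So \eqref{two} becomes \eqref{C}.
\end{proof}

\begin{remark}
As an example of the third case, take $p=5$, $n=13$ and $r=0$. Then
$F_5(13,0)=(1-1287+286)/(-5)^3=8$, while $n_0=3$, $n_1=2$ and $N=6$. The
right-hand sides of \eqref{one} and \eqref{C} are $-540/720=-3/4$ and $108$
respectively. Both are congruent to $8$ modulo $5$.
\end{remark}

\section{Proof of Theorem 1.2}

\begin{proof}[Proof of Theorem 1.2]
For $m\geqslant0$, the right-hand side of \eqref{key} is
$[x^{m+n^*}](e^x-1)^me^{-rx}$. The three sums in \eqref{St} are this
coefficient, computed from the three expansions
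\begin{align*}
(e^x-1)^me^{-rx}&=\sum_{k\geqslant0}(e^x-1)^m\frac{(-rx)^k}{k!}
=\sum_{k\geqslant0}\binom{-r}k(e^x-1)^{m+k}\\
&=\sum_{k=0}^m\binom mk(-1)^{m-k}e^{(k-r)x}.
\end{align*}

For $m\leqslant0$, the right-hand side of \eqref{key} is
$B_{n^*}^{(-m)}(-r)/n^*!$ by definition. This gives \eqref{Be}, since
$(-1)^n\equiv(-1)^{n^*}\pmod p$ and
\[
(-1)^{n^*}n^*!\,(p-1-n^*)!\equiv(p-1)!\equiv-1\pmod p.\qedhere
\]
\end{proof}

\end{document}
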